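\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\sh}{sh}

\title{Hilbert's tenth problem for free left distributive algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The free left distributive (LD) algebra on one generator, which Laver realized as the algebra generated by a rank-to-rank embedding, has a decidable word problem. A natural question is whether one can also decide which systems of equations have solutions in it. We show that one cannot, and we prove the full analogue of the Davis--Putnam--Robinson--Matiyasevich theorem: a relation on this algebra is Diophantine if and only if it is recursively enumerable. It follows that solvability of equations is undecidable in every free LD algebra, and that there is a finite system of equations between embeddings whose unsolvability is provable from I2 but not from I3, provided I3 is consistent. We also show that Laver's extension of the algebra by composition has greatest common left divisors, and deduce a conjecture of Moody.
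\end{abstract}

\section{Introduction}

The left distributive law $a(bc)=(ab)(ac)$ is satisfied by conjugation in a group, by weighted means, and by the application of one rank-to-rank elementary embedding to another. A set with a binary operation obeying this law is called a left distributive algebra, or LD algebra. The first two examples are idempotent and so are far from free. Free LD algebras were first understood through the third.

Richard Laver \cite{Laver92} proved that a nontrivial elementary embedding $j\colon V_\lambda\to V_\lambda$, whose existence is the axiom I3, generates a copy of the free LD algebra $\A$ on one generator $x$. He deduced that $\A$ is linearly ordered by iterated left division and has a decidable word problem, and he later found a division algorithm for it \cite{Laver93,LM}. Patrick Dehornoy \cite{Deh94} removed the large cardinal hypothesis by representing $\A$ inside the braid group, and David Larue \cite{Larue} shortened that argument by letting braids act on a free group.

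More recently, Brooke-Taylor, Cramer, and Miller Edwards \cite{BCM} obtained a free two-generated algebra of embeddings from the stronger axiom I2. Cramer, Ho, Miller Edwards, and Trang \cite{CHMT} then took up the first-order theory of free LD algebras. Assuming large cardinals, they showed that free LD algebras on different finite numbers of generators satisfy the same $\Sigma_1$ sentences but not the same $\Sigma_2$ sentences. They also single out, as a central question of the subject, whether statements about LD algebras can have large cardinal strength.

After the word problem, the basic decision problem for a free algebra is whether a given finite system of equations has a solution. For free semigroups and free groups this problem is decidable, by theorems of Makanin \cite{Mak77,Mak82}. For the natural numbers it is Hilbert's tenth problem, and it is undecidable because every recursively enumerable relation on $\N$ is Diophantine. That is the Davis--Putnam--Robinson--Matiyasevich (DPRM) theorem \cite{Mat}.

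Our main result, Theorem \ref{main}, is that $\A$ behaves like the natural numbers: \emph{every recursively enumerable relation on $\A$ is a projection of the solution set of a finite system of equations.} The equations use only the one binary operation and the constant $x$. Hence solvability of such systems is undecidable in every free LD algebra, and the first-order definable relations on $\A$ are exactly the arithmetical ones. The consistency of any given large cardinal axiom is equivalent to the unsolvability of one such system. We know of no earlier undecidability result for free LD algebras. All of the proofs take place in ZFC.

In outline, the argument is as follows. Every element of $\A$ can be written $a_1(a_2(\cdots(a_nx)))$, and so names a composition $p=a_1\circ\cdots\circ a_n$ in Laver's extension $\Pc$ of $\A$. A term can apply only a bounded number of factors to an unknown $z$, and the first difficulty is to apply all of $p$. We use the element $w=(zp)z$, which satisfies $ww=z(pz)$. We prove that $\Pc$ has least common multiples, and this allows us to single out such elements by a few divisibility conditions. The outcome is a system of six equations defining composition. Now $\Pc$ acts faithfully on a free group of infinite rank, and composites of shifts of the generators give us arithmetic. Finally, we store a list of elements of $\A$ in consecutive blocks of generators, so that one equation checks many products at once. In this way a fixed system verifies the evaluation of an arbitrary term. The device of forcing a long periodic pattern by comparing an unknown with a shifted copy of itself is familiar from Goldfarb's work on second-order unification \cite{Gold}.

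Section \ref{Free} recalls what we need about $\A$ and $\Pc$, and Section \ref{Braids} describes their action on the free group. Section \ref{Tools} develops the theory of divisibility, including the proof of Moody's conjecture. The main result is proved in Section \ref{Main}. In Section \ref{Emb} we return to elementary embeddings and list some questions that remain open.

\section{Free Left Distributive Algebras}\label{Free}

This section collects known results; see \cite{LM} and \cite{Deh00} for fuller accounts. We write $\A_\gamma$ for the free LD algebra on $\gamma\geq1$ generators and $\A$ for $\A_1$, with generator $x$. Products are parenthesized on the left, so $abc$ means $(ab)c$, and they bind more tightly than $\circ$. For $a,b\in\A$ we write $a\mid b$, and call $a$ a \emph{left divisor} of $b$, if $b=ac$ for some $c\in\A$.

Let $(\Pc,\circ,1)$ be the monoid generated by the elements of $\A$ subject to the relations $a\circ b=ab\circ a$. Laver \cite{Laver92} showed that $\A$ embeds in $\Pc$ and that the product extends to $\Pc$ so that
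\[
(p\circ q)r=p(qr),\qquad p(q\circ r)=pq\circ pr,\qquad p\circ q=pq\circ p.
\]
We have adjoined an identity to Laver's algebra, with $1p=p$ and $p1=1$. The \emph{length} $|p|$ is the number of factors from $\A$ in any decomposition of $p$. Thus $|pq|=|q|$, and $\A$ is the set of elements of length one. We write $p^n$ for the $n$-fold composite of $p$, and $x^{(n)}=x^nx$ for the $n$th right power of $x$. We write $p\preceq q$, and say that $p$ \emph{divides} $q$, if $q=p\circ r$ for some $r\in\Pc$.

The rules $\pi(x)=1$ and $\pi(ab)=a\circ\pi(b)$ respect the left distributive law, and so define a map $\pi\colon\A\to\Pc$. It is inverse to the map $p\mapsto px$. An element $b\in\A$ has the form $pc$ with $c\in\A$ just in case $p\preceq\pi(b)$. In particular, $a\mid b$ if and only if $a\preceq\pi(b)$.

For $p\neq1$, put $p<q$ if $q=pc_1\cdots c_{n-1}*c_n$ for some $n\geq1$ and some $c_1,\dots,c_n\neq1$, where $*$ is either the product or $\circ$. We place $1$ below all other elements. On $\A$ this is the order usually written $<_L$.

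\begin{thm}[Laver \cite{Laver92,Laver96}, Dehornoy \cite{Deh94}]\label{order}
The relation $<$ is a linear ordering of $\Pc$. If $q<r$, then $pq<pr$ and $p\circ q<p\circ r$. Moreover $b<ab$ for all $a,b\in\A$.
\end{thm}

In particular both operations are left cancellative. Every element of $\A$ other than $x$ has the form $xb_1\cdots b_n$ with $n\geq1$, so $x$ and $xx$ are the two least elements of $\A$.

\begin{thm}[Laver's division theorem \cite{Laver93,LM}]\label{division}
Suppose $1\neq u<w$ in $\Pc$. Then $w=uc_1\cdots c_{n-1}*c_n$ for some $c_1,\dots,c_n\neq1$ such that, with $u_i=uc_1\cdots c_i$, we have $c_{i+2}\leq u_i$ whenever $0\leq i\leq n-2$.
\end{thm}

In this situation $u_{i+1}\circ c_{i+2}\leq u_{i+1}\circ u_i=u_i\circ c_{i+1}$, and $w\leq u_{n-1}\circ c_n$. Therefore
\begin{equation}\label{sandwich}
u_ic_{i+1}\leq w\leq u_i\circ c_{i+1}\qquad(0\leq i<n).
\end{equation}

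\section{Braids and the Free Group}\label{Braids}

In this section we recall the representation of $\A$ due to Dehornoy and Larue, in a form adapted to $\Pc$.

Let $F$ be the free group on $t_0,t_1,\dots$. Put $F_n=\langle t_0,\dots,t_{n-1}\rangle$ and $T_n=t_0\cdots t_{n-1}$, and let $S$ be the endomorphism $t_i\mapsto t_{i+1}$. The braid group $B_\infty$ acts on $F$ on the left: for $i\geq1$, the generator $\sigma_i$ sends $t_{i-1}$ to $t_{i-1}t_it_{i-1}^{-1}$, sends $t_i$ to $t_{i-1}$, and fixes the other letters. The subgroup $B_n=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$ preserves $F_n$, and it fixes $T_n$ and every $t_i$ with $i\geq n$. Let $\sh$ be the endomorphism $\sigma_i\mapsto\sigma_{i+1}$, so that $\sh(\beta)S=S\beta$. The elements fixed by all of $\sh^n(B_\infty)$ are exactly those of $F_n$, because a word whose highest letter is $t_k$ is moved by $\sigma_{k+1}$.

We order $F$ as follows. End each reduced word with a symbol $\#$, and arrange the symbols in the cyclic list
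\[
t_0,\ t_0^{-1},\ t_1,\ t_1^{-1},\ t_2,\ t_2^{-1},\ \dots,\ \#.
\]
Two words are compared at the first place where they differ. If the preceding common letter is $y$, read the list cyclically, starting just after $y^{-1}$. If there is no preceding letter, read it starting at $t_0$. The word whose symbol is met first is the \emph{larger}. Note that the words with a given prefix form an interval, and that $T_n$ is the largest element of $F_n$.

\begin{fact}\label{top}
Let $\beta\in B_\infty$.
\begin{enumerate}
\item\label{T1} $\beta$ preserves the ordering of $F$.
\item\label{T2} If $\beta(T_r)=T_r$, then $\beta$ preserves both $F_r$ and $S^r(F)$.
\item\label{T3} Suppose that $\beta(t_i)=t_k$ and that $t_k^{\pm1}$ does not occur in the reduced word $\beta(t_{i'})$. Then $\beta(t_{i'})\in F_k$ if $i'<i$, and $\beta(t_{i'})\in S^{k+1}(F)$ if $i'>i$.
\end{enumerate}
\end{fact}

These are standard consequences of the description of a braid as a homeomorphism of a punctured disk that fixes the boundary. Place the punctures in a row and the base point at the bottom of the boundary. The loop $t_i$ follows a straight stem to the $i$th puncture and goes around it clockwise. The word of a loop records its crossings with the rays that run from the punctures to the top of the disk. Our order is the Nielsen--Thurston order, in which the larger of two loops is the one whose lift to the universal cover diverges to the left; for (\ref{T1}) see \cite{SW,Funk}. In (\ref{T2}), the homeomorphism can be chosen to preserve the simple loop $T_r$, and it then preserves the two regions into which that loop cuts the disk. In (\ref{T3}), a taut representative of $\beta(t_{i'})$ misses both the stem and the ray of the $k$th puncture. Together these cut the disk in two, so the loop stays on the side where it starts.

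Dehornoy \cite{Deh94} showed that the rules $[x]=1$ and
\[
[ab]=[a]\,\sh([b])\,\sigma_1\,\sh([a])^{-1}
\]
define a map $\A\to B_\infty$. If $p=a_1\circ\cdots\circ a_n$ with each $a_i\in\A$, call the braid $[a_1]\sh([a_2])\cdots\sh^{n-1}([a_n])$ a \emph{frame} for $p$. Since $[ab]\sh([a])=[a]\sh([b])\sigma_1$, any two frames for $p$ differ by a right factor from $B_n$. So the following objects do not depend on the frame.

\begin{dfn}
If $|p|=n$ and $\beta$ is a frame for $p$, put
\[
\partial p=\beta(T_n),\qquad F_p=\beta(F_n),\qquad \phi_p=\beta S^n.
\]
\end{dfn}

For example, for $p=x^n$ these are $T_n$, $F_n$, and $S^n$. Each $\phi_p$ is an injective endomorphism of $F$.

\begin{prop}\label{basic}
Let $p,q\in\Pc$.
\begin{enumerate}
\item\label{B1} $\phi_{p\circ q}=\phi_p\phi_q$ and $\partial(p\circ q)=\partial p\,\phi_p(\partial q)$. The group $F_{p\circ q}$ is generated by $F_p$ and $\phi_p(F_q)$.
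\item\label{B2} $\phi_{pq}$ fixes $F_p$ pointwise, and $\partial(pq)=\partial(p\circ q)\,(\partial p)^{-1}$.
\item\label{B3} The map $\partial$ is strictly increasing, and $\partial p$ is the largest element of $F_p$.
\item\label{B4} $\phi_p(t_i)=t_{i+|p|}$ for all large $i$, and $\phi_p$ determines $p$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\beta$ and $\beta'$ are frames for $p$ and $q$, then $\beta\sh^{|p|}(\beta')$ is a frame for $p\circ q$. This gives (\ref{B1}).

For $a,b\in\A$ we have
\[
\phi_{ab}(\partial a)=[ab]\sh([a])(t_1)=[a]\sh([b])\sigma_1(t_1)=\partial a.
\]
Hence $\phi_{ar}$ fixes $\partial a$ for every $r\in\Pc$. Now let $p=a\circ p'$, and argue by induction on $|p|$. As $pq=a(p'q)$, the map $\phi_{pq}$ fixes $\partial a$. As $\phi_{pq}\phi_a=\phi_a\phi_{p'q}$, it also fixes $\phi_a(F_{p'})$ pointwise. This proves the first claim of (\ref{B2}). The second follows by applying (\ref{B1}) to $pq\circ p=p\circ q$.

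Let $|p|=r\geq1$ and $|q|=s\geq1$. The frame for $p\circ q$ given above sends the words
\[
T_r<T_{r+s}T_r^{-1}<T_{r+s}
\]
to $\partial p$, $\partial(pq)$, and $\partial(p\circ q)$. Also $\partial1$ is the least element of $F$. So (\ref{B3}) follows from Fact \ref{top}(\ref{T1}).

Finally, a frame for $p$ lies in $B_{|p|+k}$ for some $k$. Then $\phi_p(t_i)=t_{i+|p|}$ for $i\geq k$, and $\partial p\,\phi_p(T_i)=T_{|p|+i}$ for $i\geq k$. Thus $\phi_p$ determines $\partial p$, which determines $p$ by (\ref{B3}).
\end{proof}

\section{Technical Tools: Common Divisors and Twists}\label{Tools}

We need two tools. The first is a description of divisibility in $\Pc$. It rests on the observation that a step of Laver's division algorithm can be read off from a reduced word.

\begin{lem}\label{syllable}
Suppose that $u,c\neq1$ and $uc\leq w\leq u\circ c$. If $\partial u$ and $\partial w$ lie in $F_p$, then so does $\partial(u\circ c)$.
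\end{lem}

\begin{proof}
Let $r=|u|$ and $s=|c|$. As in the last proof, choose a frame $\beta$ for $u\circ c$ that sends $T_r$ to $\partial u$. Put $\omega=\beta^{-1}(\partial w)$. By Proposition \ref{basic} and Fact \ref{top}(\ref{T1}),
\[
T_{r+s}\,t_{r-1}^{-1}\cdots t_0^{-1}\leq\omega\leq T_{r+s}.
\]
So $\omega$ begins with $T_{r+s}$, and its next symbol is either $\#$ or some $t_i^{\pm1}$ with $i<r$. In the free product $F_r*S^r(F)$, the first two syllables of $\omega$ are therefore $T_r$ and $t_r\cdots t_{r+s-1}$.

The subgroup $\beta^{-1}(F_p)$ is the image of $F_{|p|}$ under a braid. Hence it is the set of common fixed points of a conjugate $\Gamma$ of $\sh^{|p|}(B_\infty)$. Each $g\in\Gamma$ fixes $T_r$ and $\omega$. By Fact \ref{top}(\ref{T2}), $g$ preserves both free factors, so by uniqueness of normal forms it fixes each syllable of $\omega$. Thus $\Gamma$ fixes $T_{r+s}$, and $\partial(u\circ c)=\beta(T_{r+s})\in F_p$.
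\end{proof}

For $u\in\A$, the next proposition amounts to Dehornoy's result that the braids $[a]$ are closed under left division; see \cite{Deh00}. An analogous criterion for embeddings appears in \cite[Section 3]{CHMT}.

\begin{prop}\label{criterion}
For $u,p\in\Pc$, we have $u\preceq p$ if and only if $\partial u\in F_p$.
\end{prop}

\begin{proof}
The forward direction is Proposition \ref{basic}(\ref{B1}). Suppose $\partial u\in F_p$. Then $u\leq p$ by Proposition \ref{basic}(\ref{B3}), and we may assume $1\neq u<p$. By (\ref{sandwich}) there is $c\neq1$ with $uc\leq p\leq u\circ c$. Lemma \ref{syllable} gives $\partial(u\circ c)\in F_p$, so $u\circ c\leq p$. Hence $p=u\circ c$.
\end{proof}

\begin{cor}\label{key}
The following hold in $\Pc$.
\begin{enumerate}
\item\label{K1} If $u$ and $w$ divide $p$, and $uc\leq w\leq u\circ c$, then $u\circ c\preceq p$.
\item\label{K2} If $u$ and $w$ divide $p$ and $1\neq u<w$, then, in the notation of Theorem \ref{division}, $u_i\circ c_{i+1}\preceq p$ for all $i<n$.
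\item\label{K3} If $pq\preceq p\circ r$, then $q\preceq r$.
\item\label{K4} If $\phi_r(F)\subseteq\phi_p(F)$, then $p\preceq r$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (\ref{K1}) is trivial if $u=1$ or $c=1$, and otherwise it restates Lemma \ref{syllable}. Part (\ref{K2}) follows by induction from (\ref{K1}) and the inequalities (\ref{sandwich}), since $u_{i+1}\preceq u_i\circ c_{i+1}$. For (\ref{K3}), part (\ref{K1}) gives $p\circ q\preceq p\circ r$, and we cancel $p$.

We prove (\ref{K4}) by induction on $|p|$. Let $p=a\circ p'$ with $a\in\A$. Since $aa\circ a=a\circ a$, the maps $\phi_{aa}$ and $\phi_a$ agree on $\phi_a(F)$, which contains $\phi_r(F)$. So $aa\circ r=a\circ r$. By (\ref{K3}), $r=a\circ r'$ for some $r'$. Then $\phi_{r'}(F)\subseteq\phi_{p'}(F)$, and so $p'\preceq r'$.
\end{proof}

The next theorem may be compared with Bessis's lattice of simple loops in a punctured disk \cite{Bessis}. Here only the loops $\partial p$ are allowed.

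\begin{thm}\label{lattice}
$(\Pc,\preceq)$ is a lattice.
\end{thm}

\begin{proof}
Let $X$ be the set of common divisors of a nonempty subset of $\Pc$, and let $u\in X$ have maximal length. We show that every $w\in X$ divides $u$. We may assume that $u,w\neq1$. If $u<w$, then by Corollary \ref{key}(\ref{K2}) some $u\circ c$ with $c\neq1$ lies in $X$, contrary to the choice of $u$. So $u$ is the $<$-largest member of $X$. If $w<u$, then likewise $u\leq w\circ c\in X$ for some $c$, whence $u=w\circ c$. Thus greatest common divisors exist.

By Proposition \ref{criterion}, any two elements divide $x^n$ for large $n$. The greatest common divisor of their common multiples is their least common multiple.
\end{proof}

The following statement was conjectured by Moody; see \cite{LM}.

\begin{thm}\label{moody}
Suppose that $ab=cd$ in $\A$, that $a$ and $b$ have no common left divisor, and that $c$ and $d$ have no common left divisor. Then $a=c$ and $b=d$.
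\end{thm}

\begin{proof}
By symmetry and cancellation it suffices to refute $a<c$. Both $a$ and $c$ divide $\pi(ab)=c\circ\pi(d)$. Apply Theorem \ref{division} to $a<c$. Since $|c|=1$, the last operation is a product, so $c=vc_n$ where $v=u_{n-1}\neq1$. By Corollary \ref{key}(\ref{K2}), $c\circ v=v\circ c_n$ divides $c\circ\pi(d)$. So $v$ divides both $\pi(c)$ and $\pi(d)$, and the first factor of $v$ is a common left divisor of $c$ and $d$.
\end{proof}

The same method shows that the product can almost be recovered from composition.

\begin{lem}\label{unique}
If $a,b,c\in\A$, $a\neq b$, and $c\circ a=a\circ b$, then $c=ab$.
\end{lem}

\begin{proof}
Suppose not, and list $c$ and $ab$ as $u<w$. Put $p=a\circ b=u\circ a=w\circ a$. Apply Theorem \ref{division} to $u<w$; again $w=u_{n-1}c_n$. By Corollary \ref{key}(\ref{K2}), and because $|p|=2$, each $u_i\circ c_{i+1}$ equals $p$. Taking $i=0$ gives $c_1=a$. Taking $i=n-1$ gives $p=w\circ u_{n-1}$, so $u_{n-1}=a$. If $n\geq2$, then $a\geq u_1=ua$, contrary to Theorem \ref{order}. So $n=1$ and $u=a$. But then $a\circ b=a\circ a$, and $b=a$.
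\end{proof}

Our second tool is the following operation.

\begin{dfn}
For $z\in\A$ and $q\in\Pc$, the \emph{twist} of $z$ around $q$ is the element $\tau_z(q)=(zq)z$ of $\A$.
\end{dfn}

The laws of $\Pc$ give
\begin{equation}\label{twistlaws}
\tau_z(q)\circ zq=z\circ q,\qquad \tau_z(q)\,\tau_z(q)=z(qz),\qquad p\,\tau_z(q)=\tau_{pz}(pq).
\end{equation}
For the middle identity, note that $((zq)z)((zq)z)=(zq)(zz)=(zq\circ z)z=(z\circ q)z$.

\begin{lem}\label{twist}
Let $z,c\in\A$ and $q\in\Pc$.
\begin{enumerate}
\item\label{W1} The least common multiple of $z$ and $\tau_z(q)$ is $z\circ q$.
\item\label{W2} $\tau_z(q)$ is the only $w\in\A$ such that $zq\preceq\pi(w)$ and $w\preceq z\circ q$.
\item\label{W3} The element $c$ is a twist of $x$ if and only if $xc\mid(xx)c$.
\end{enumerate}
\end{lem}

\begin{proof}
Both $z$ and $\tau_z(q)$ divide $z\circ q$, and $zq\leq\tau_z(q)\leq z\circ q$. So (\ref{W1}) follows from Corollary \ref{key}(\ref{K1}).

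The twist has the two properties in (\ref{W2}). If $w$ has them, then $w=(zq)e$ for some $e\in\A$, and $(zq)e\preceq zq\circ z$. By Corollary \ref{key}(\ref{K3}), $e\preceq z$, so $e=z$.

For (\ref{W3}), suppose first that $c=(xq)x$, and put $r=x(xq)=(xx)(xq)$. Then $xc=r(xx)$ and $(xx)c=r(xxx)=(xc)(rx)$.

Conversely, suppose $xc\mid(xx)c$. As $x=\tau_x(1)$, we may assume that $x<c$. By (\ref{sandwich}) there is $q$ with $xq\leq c\leq x\circ q$. Multiplying on the left by $x$ gives
\[
(xx)(xq)\leq xc\leq xx\circ xq.
\]
Both $xx$ and $xc$ divide $\pi((xx)c)=xx\circ\pi(c)$. By Corollary \ref{key}(\ref{K1}) and cancellation, $xq\preceq\pi(c)$. So $c=(xq)e$ for some $e\in\A$. If $e\neq x$, then $e\geq xx$, and
\[
c\geq(xq)(xx)=(x\circ q)x>x\circ q,
\]
which is false. Hence $c=\tau_x(q)$.
\end{proof}

\section{Defining every recursively enumerable relation by equations}\label{Main}

By an \emph{equation} we mean an equality between two terms built from unknowns and the constant $x$ using only the product. A relation on $\A$ is \emph{Diophantine} if it is a projection of the set of solutions in $\A$ of a finite system of equations. Diophantine relations are closed under conjunction and existential quantification, and $a\mid b$ is one of them. A relation on $\A$ is \emph{recursively enumerable} if the set of tuples of terms whose values satisfy it is recursively enumerable.

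We code $p\in\Pc$ by the element $px$ of $\A$, and we code $n\in\N$ by $x^n$, hence by $x^{(n)}$. A relation among elements of $\A$, elements of $\Pc$, and numbers is called Diophantine if the corresponding relation among codes is. For instance, that $p\in\Pc$ equals $a\in\A$ is expressed by the equation $px=ax$.

We begin with composition.

\begin{thm}\label{comp}
For $b,z,z'\in\A$, we have $z'=\pi(b)z$ if and only if there are $c,w\in\A$ such that
\begin{gather*}
xc\mid(xx)c,\qquad cc=xb,\\
zx\mid w,\qquad zc\mid w,\qquad w\mid z(xb),\qquad ww=z(xz').
\end{gather*}
Consequently the relation $r=p\circ q$ on $\Pc$ is Diophantine.
\end{thm}

\begin{proof}
Let $q=\pi(b)$. By Lemma \ref{twist}(\ref{W3}), the first condition says that $c=\tau_x(q')$ for some $q'$. Then $cc=x(q'x)$, so the first two conditions together say that $c=\tau_x(q)$.

In that case $zc=\tau_{zx}(zq)$, by (\ref{twistlaws}). By Lemma \ref{twist}(\ref{W1}), the third and fourth conditions say that $zx\circ zq=z(x\circ q)$ divides $\pi(w)$. The fifth says that $w\preceq z\circ(x\circ q)$. By Lemma \ref{twist}(\ref{W2}), these three conditions hold just in case $w=\tau_z(x\circ q)$. Then $ww=z(x(qz))$, and the last condition says that $z'=qz$.

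Finally, $r=p\circ q$ if and only if $rx=\pi(px)(qx)$.
\end{proof}

From now on we may use composition freely in equations, and by Proposition \ref{basic}(\ref{B4}) we may verify such equations on the maps $\phi_p$.

By Proposition \ref{basic}(\ref{B2}) and the identity $x^{(l)}\circ x^l=x^{l+1}$, the map $\phi_{x^{(l)}}$ fixes $t_i$ for $i<l$ and sends $t_i$ to $t_{i+1}$ for $i\geq l$. Every strictly increasing function $\N\to\N$ with cofinite range is a composite of such shifts. So for each strictly increasing $f\colon\N\to\N$ and each $R\in\N$ there is a unique element $\langle f\rangle_R$ of $\Pc$ whose map sends
\[
t_i\mapsto t_{f(i)}\quad(i<R),\qquad t_{R+i}\mapsto t_{f(R)+i}\quad(i\geq0).
\]
Put $I(l,k)=(x^{(l)})^k$. Its map fixes $F_l$ and raises the other indices by $k$. Write $p\equiv_Kq$ if $\phi_p$ and $\phi_q$ agree on $F_K$.

\begin{prop}\label{arith}
The relation $p\equiv_Kq$ is Diophantine in $p$, $q$, and $K$. Every recursively enumerable relation on $\N$ is Diophantine over $\A$.
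\end{prop}

\begin{proof}
The powers of $x$ are the solutions of $x\circ p=p\circ x$. Indeed, if $\phi_p$ commutes with $S$ and agrees with $S^{|p|}$ on all but finitely many letters, then it equals $S^{|p|}$. Addition of numbers is composition. Next, $|p|=n$ if and only if $p\circ r=x^n\circ r$ for some $r$; for the forward direction take $r$ to be a large power of $x$.

We claim that $r=I(l,k)$ if and only if $|r|=k$ and $x^{(l)}\circ r=x^{(l+k)}\circ r$. The maps of $x^{(l)}$ and $x^{(l+k)}$ send letters injectively to letters, so they agree exactly on the subgroup generated by the $t_i$ with $i<l$ or $i\geq l+k$. This subgroup is $\phi_{I(l,k)}(F)$. By Corollary \ref{key}(\ref{K4}), the equation therefore says that $I(l,k)\preceq r$, and the claim follows.

Now $p\equiv_Kq$ if and only if $p\circ I(K,k)=q\circ I(K,k')$ for some $k$ and $k'$. For the forward direction, take $k$ and $k'$ large with $|p|+k=|q|+k'$.

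For $m\geq1$, we have $N=mn$ if and only if some $p$ satisfies
\[
p\equiv_11,\qquad p\circ x\equiv_nx^m\circ p,\qquad p\circ x^n\equiv_1x^N.
\]
Indeed, the first two conditions say that $\phi_p(t_i)=t_{mi}$ for all $i\leq n$, and such a $p$ exists. The third says that $\phi_p(t_n)=t_N$. To include $m=0$, rewrite $N=mn$ as $N+n=(m+1)n$. So addition and multiplication are Diophantine over $\A$, and the DPRM theorem \cite{Mat} gives the second assertion.
\end{proof}

This is already enough for undecidability. To reach all recursively enumerable relations on $\A$, we must tie an arbitrary element to a numerical code for it.

By a \emph{family} we mean a strictly increasing function $f\colon\N\to\N$ that depends computably on finitely many numerical parameters. Call the family Diophantine if $p=\langle f\rangle_R$ is a Diophantine relation in $p$, $R$, and the parameters. In a condition of the form $\cdots\equiv_K\cdots$, the symbol $f$ will stand for $\langle f\rangle_R$, where $R$ is a computable bound exceeding all the indices under consideration. We will use the functions
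\[
d_m(i)=mi,\qquad e_a(i)=i+\lfloor i/a\rfloor,\qquad f^{[L]}(iL+k)=f(i)L+k\quad(0\leq k<L).
\]
Note that $e_a$ enumerates the numbers that are not congruent to $a$ modulo $a+1$.

\begin{lem}\label{families}
The families $i\mapsto mi+c$ $(m\geq1)$, $i\mapsto3^ic$ $(c\geq1)$, and $e_a$ $(a\geq1)$ are Diophantine. If $f$ and $g$ are Diophantine families, then so are $f\circ g$ and $f^{[L]}$ $(L\geq2)$.
\end{lem}

\begin{proof}
Let $h$ be the family in question. It suffices to give satisfiable Diophantine conditions on $q$ which imply that $\phi_q(t_i)=t_{h(i)}$ for $i<K$. For then $p=\langle h\rangle_K$ if and only if $p\circ x^K=x^{h(K)}$ and $p\equiv_Kq$ for some such $q$. We use the following conditions, in order.
\[
\begin{array}{lll}
mi+c: & q\equiv_1x^c, & q\circ x\equiv_Kx^m\circ q;\\[2pt]
3^ic: & q\equiv_1x^c, & q\circ x\equiv_Kd_3\circ q;\\[2pt]
e_a: & q\equiv_a1, & q\circ x^a\equiv_Kx^{a+1}\circ q;\\[2pt]
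f\circ g: & q\equiv_Kf\circ g; & \\[2pt]
f^{[L]}: & q\circ d_L\equiv_Kd_L\circ f,\quad & q\circ x\circ e_{L-1}\equiv_{K(L-1)}x\circ q\circ e_{L-1}.
\end{array}
\]
In each case $\langle h\rangle_R$ satisfies the conditions for large $R$, and the conditions determine $\phi_q(t_i)$ for $i<K$ by induction on $i$.
\end{proof}

We next store lists of elements of $\A$. Say that $z\in\A$ \emph{fits} $L$ if $\phi_z(F_L)\subseteq F_{L+1}$ and $\phi_z(t_i)=t_{i+1}$ for all $i\geq L$. Every $z$ fits all large $L$, and an element that fits $L$ is determined by the restriction of its map to $F_L$. Below we always take $L\geq2$.

\begin{dfn}
An element $U\in\Pc$ is a \emph{row} of width $L$ with entries $U_0,\dots,U_{M-1}\in\A$ if, for each $i<M$, $U_i$ fits $L$ and
\[
U\circ x^{iL}\equiv_Lx^{i(L+1)}\circ U_i.
\]
\end{dfn}

Thus $\phi_U$ carries the $i$th block of $L$ letters into the $i$th block of $L+1$ letters by a copy of $\phi_{U_i}$. Given $L$ and $M$, the entries are determined by $U$. Any $z_0,\dots,z_{M-1}$ that fit $L$ are the entries of a row, namely
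\[
z_0\circ x^Lz_1\circ x^{2L}z_2\circ\cdots\circ x^{(M-1)L}z_{M-1}.
\]
This holds because $\phi_{x^nz}$ fixes $F_n$ pointwise and $\phi_{x^nz}S^n=S^n\phi_z$.

\begin{lem}\label{rows}
The following relation in $U$, $U^+$, $L$, and $M$ is Diophantine: $U$ and $U^+$ are rows of widths $L$ and $L+1$, respectively, with the same $M$ entries.
\end{lem}

\begin{proof}
Put $m_L(i)=i(L+1)+L$. We show that the relation is equivalent to
\begin{equation}\label{rowcert}
U^+\circ m_L\equiv_Mm_{L+1},\qquad U^+\circ e_L\equiv_{ML}e_{L+1}\circ U,
\end{equation}
where we take the bound $R=M(L+2)$ for each function. Rows with the same entries clearly satisfy (\ref{rowcert}).

Assume (\ref{rowcert}), and call the letters $t_{m_{L+1}(i)}$ with $i<M$ \emph{markers}. By the first condition, $\phi_{U^+}$ sends $t_{m_L(i)}$ to the $i$th marker. By the second, it sends every other letter of index below $M(L+1)$ to a word that contains no marker. Fix $i<M$, and put $n=i(L+1)$ and $n'=i(L+2)$. Applying Fact \ref{top}(\ref{T3}) to a frame for $U^+$, at the $i$th marker and, if $i>0$, at the one before it, we obtain
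\[
\phi_{U^+}(S^nF_L)\subseteq S^{n'}F_{L+1}.
\]

We must see that this block of $\phi_{U^+}$ comes from an element of $\A$. Let $r=U^+\circ x^n\circ I(L,k)$, with $k$ so large that $|r|>n'$ and $\phi_r(t_l)=t_{l+|r|}$ for all $l\geq L$. Let
\[
p=x^{n'}\circ I(L+1,|r|-n'-1).
\]
Then $\phi_p$ agrees with $S^{n'}$ on $F_{L+1}$, and $\phi_p(t_{l+1})=\phi_r(t_l)$ for $l\geq L$. So $\phi_r(F)\subseteq\phi_p(F)$. By Corollary \ref{key}(\ref{K4}), $r=p\circ z$ for some $z$, and comparing lengths shows that $z\in\A$. As $\phi_p$ is injective, $z$ fits $L$ and $\phi_{U^+}S^n=S^{n'}\phi_z$ on $F_L$. The same equality holds at $t_L$, by the first condition in (\ref{rowcert}).

So $U^+$ is a row of width $L+1$ whose entries fit $L$. The second condition in (\ref{rowcert}), together with the injectivity of the map of $e_{L+1}$, now shows that $U$ is a row of width $L$ with the same entries.
\end{proof}

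\begin{lem}\label{parallel}
Let $U$ be a row of width $L$ with $M$ entries, and let $f$, $g$, and $h$ be Diophantine families whose values on $[0,K)$ are less than $M$. Each of the following is a Diophantine condition on $U$, $z\in\A$, and the numerical parameters.
\begin{enumerate}
\item\label{P1} $U_n=z$, where $n<M$.
\item\label{P2} $U_{f(i)}=z$ for all $i<K$, where $K\geq1$.
\item\label{P3} $U_{h(i)}\circ U_{f(i)}=U_{f(i)}\circ U_{g(i)}$ for all $i<K$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition (\ref{P1}) says that $z\circ x^L=x^{L+1}$ and $U\circ x^{nL}\equiv_Lx^{n(L+1)}\circ z$.

By Lemma \ref{rows} we may quantify over rows. If $V$ is a row of width $L$ with $K$ entries, then
\[
V_i=U_{f(i)}\text{ for all }i<K\quad\Longleftrightarrow\quad U\circ f^{[L]}\equiv_{KL}f^{[L+1]}\circ V,
\]
as one sees by restricting both maps to the $i$th block. For (\ref{P2}), introduce such a $V$ and require that $V_0=z$ and $V\circ x^L\equiv_{(K-1)L}x^{L+1}\circ V$. The latter condition says that consecutive entries are equal.

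For (\ref{P3}), introduce rows $A$, $B$, and $C$ of width $L$ with entries $U_{f(i)}$, $U_{g(i)}$, and $U_{h(i)}$. Let $A^+$ and $C^+$ be as in Lemma \ref{rows}, and require that
\[
C^+\circ A\equiv_{KL}A^+\circ B.
\]
On the $i$th block this says that $C_i\circ A_i\equiv_LA_i\circ B_i$. Both of these maps send $t_l$ to $t_{l+2}$ for $l\geq L$, so this is equivalent to $C_i\circ A_i=A_i\circ B_i$.
\end{proof}

Lemma \ref{unique} turns condition (\ref{P3}) into a statement about products, provided that the two factors are different. The next lemma shows that this proviso costs nothing.

\begin{lem}\label{generate}
Every element of $\A$ can be obtained from $x$ and $xx$ by forming products $ab$ with $a\neq b$.
\end{lem}

\begin{proof}
Let $G$ be the set of elements so obtained. It suffices to show that $aa\in G$ for every $a\in G$, and we do this by induction on the construction of $a$. The squares of $x$ and $xx$ are $xx$ and $x(xx)$. Suppose that $a=bc$, where $b$, $c$, $bb$, and $cc$ lie in $G$. Then $aa=b(cc)$. This is a permitted product unless $b=cc$, in which case it equals $bb$.
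\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
A relation on $\A$ is Diophantine if and only if it is recursively enumerable.
\end{thm}

\begin{proof}
Diophantine relations are recursively enumerable because the word problem is decidable. For the converse we construct a computable map from a computable set of codes onto $\A$ whose graph is Diophantine.

Consider pairs $(K,n)$ with $K\geq1$ and $n<3^{2K+1}$. Let $\epsilon_0,\dots,\epsilon_{2K}$ be the ternary digits of $n$, the most significant first, and suppose that $\epsilon_i\neq2$ for $i\geq K$. Define $v_{2K},\dots,v_0\in\A$ by
\[
v_i=\begin{cases}x&\text{if }\epsilon_i=0,\\ xx&\text{if }\epsilon_i=1,\\ v_{2i+1}v_{2i+2}&\text{if }\epsilon_i=2.\end{cases}
\]
Call $(K,n)$ a \emph{code}, with \emph{value} $v_0$, if in addition $v_{2i+1}\neq v_{2i+2}$ whenever $\epsilon_i=2$. The set of codes is computable. By Lemma \ref{generate}, every element of $\A$ is the value of a code.

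Given a code, put $a=3^{2K+1}$ and $g(i)=e_a(3^i(a+n))$. By Lemma \ref{families}, $g$ is a Diophantine family. For $i\leq2K$,
\[
g(i+1)-3g(i)=\lfloor3^{i+1}n/a\rfloor-3\lfloor3^in/a\rfloor=\epsilon_i.
\]
We will store the three candidates for $v_i$ at the positions $3g(i)$, $3g(i)+1$, and $3g(i)+2$ of a row, so that the correct one lies at position $g(i+1)$. We claim that $z=v_0$ if and only if there is a row $U$, of some width and with $3g(2K)+3$ entries, such that
\begin{align*}
&U_{3g(i)}=x\quad\text{and}\quad U_{3g(i)+1}=xx&&(i\leq2K),\\
&U_{3g(i)+2}\circ U_{g(2i+2)}=U_{g(2i+2)}\circ U_{g(2i+3)}&&(i<K),\\
&U_{g(1)}=z.
\end{align*}

Suppose that $z=v_0$. The positions $3g(i)+\epsilon$ with $\epsilon\leq2$ are distinct. Put $xx$ at $3g(i)+1$ for $i\leq2K$, put $v_{2i+1}v_{2i+2}$ at $3g(i)+2$ for $i<K$, and put $x$ everywhere else. Any sufficiently wide row with these entries has $U_{g(i+1)}=v_i$ for all $i\leq 2K$, and so satisfies the conditions.

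Conversely, given such a row, we show that $U_{g(i+1)}=v_i$ by downward induction on $i$. If $\epsilon_i\leq1$, this is the first condition. If $\epsilon_i=2$, the second condition and the induction hypothesis give
\[
U_{g(i+1)}\circ v_{2i+1}=v_{2i+1}\circ v_{2i+2},
\]
and Lemma \ref{unique} yields $U_{g(i+1)}=v_i$. So $z=U_{g(1)}=v_0$, which proves the claim.

By Proposition \ref{arith} and Lemmas \ref{families}, \ref{rows}, and \ref{parallel}, the relation ``$(K,n)$ is a code with value $z$'' is therefore Diophantine. Now let $X\subseteq\A^m$ be recursively enumerable. The set $X^*$ of $m$-tuples of codes whose tuple of values lies in $X$ is a recursively enumerable relation on $\N$, so it is Diophantine by Proposition \ref{arith}. A tuple belongs to $X$ if and only if it is the tuple of values of a member of $X^*$. Hence $X$ is Diophantine.
\end{proof}

In particular, inequality and the order $<_L$ are Diophantine. We record two further consequences.

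\begin{cor}\label{undec}
There is a finite system of equations $\Sigma(y,\bar u)$ such that, for every $\gamma\geq1$, the set of $n$ for which $\Sigma(x^{(n)},\bar u)$ has a solution in $\A_\gamma$ is not computable. Here $x$ denotes any one of the generators. The parameter-free $\Sigma_2$ theory of $\A_\gamma$ is also undecidable.
\end{cor}

\begin{proof}
Let $\Sigma$ define $\{x^{(n)}:n\in H\}$ in $\A$, where $H$ is the halting set. Sending every generator to $x$ retracts $\A_\gamma$ onto $\A$, so a system is solvable in $\A_\gamma$ just in case it is solvable in $\A$. For the last assertion, note that the generators are exactly the elements that are not products.
\end{proof}

\begin{cor}
The relations that are first-order definable in $\A$ are exactly the arithmetical ones, and the theory of $\A$ is many-one equivalent to that of $(\N,+,\times)$.
\end{cor}

\begin{proof}
Since $\A$ is computable, its definable relations are arithmetical, uniformly in the defining formula. Conversely, $x$ is definable in $\A$. Hence so are the copy $\{x^{(n)}:n\in\N\}$ of arithmetic and the map from codes onto $\A$. Any arithmetical definition can be transferred along this map.
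\end{proof}

\section{Translation into Elementary Embeddings}\label{Emb}

For a nontrivial elementary embedding $j\colon V_\lambda\to V_\lambda$, let $\A_j$ be the closure of $\{j\}$ under application. By Laver's theorem \cite{Laver92}, $x\mapsto j$ extends to an isomorphism from $\A$ to $\A_j$, so Theorem \ref{main} holds for $\A_j$ with $j$ as the constant. Likewise Corollary \ref{undec} applies to the free algebra $\A_{k,\ell}$ constructed in \cite{BCM}. We also obtain the following.

\begin{cor}
For every computably axiomatized theory $T$ there is a finite system of equations $\Sigma_T$ for which \textup{ZFC} proves the following: for each nontrivial elementary $j\colon V_\lambda\to V_\lambda$, the system $\Sigma_T$ has a solution in $\A_j$ if and only if $T$ is inconsistent. In particular, there is a system whose unsolvability in every $\A_j$ is provable in $\mathrm{ZFC}+\mathrm{I2}$ but, if $\mathrm{ZFC}+\mathrm{I3}$ is consistent, not in $\mathrm{ZFC}+\mathrm{I3}$.
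\end{cor}

\begin{proof}
Apply Proposition \ref{arith} to the set of numbers that code proofs of a contradiction from $T$. For the second assertion take $T=\mathrm{ZFC}+\mathrm{I3}$. The axiom I2 implies that $T$ is consistent \cite[Section 24]{Kan}, while by G\"odel's second incompleteness theorem a consistent $T$ does not prove its own consistency.
\end{proof}

Thus already the unsolvability of equations in a free LD algebra can carry the consistency strength of any large cardinal axiom. This answers one reading of the question in \cite{CHMT}. The systems are obtained by coding, however, and the result says nothing about the strength of natural statements such as those concerning Laver tables.

Several questions remain open. Our equations use the constant $x$, and we do not know whether the parameter-free $\Sigma_1$ theory of $\A$ is decidable. We do not know whether every recursively enumerable relation on $\A_2$ is Diophantine when both generators are allowed as constants. Finally, Theorems \ref{lattice} and \ref{moody} do not settle Laver's conjecture that the braids acting on a given tuple from $\A$ are well-ordered by the Dehornoy order; see \cite{LM}.

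\end{document}
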